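\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Lu--Wang--Yu Theorem\\[8pt]
on General Factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that each vertex~$v$ of a graph is given a set~$H(v)$ of allowed
degrees. An $H$-factor is a spanning subgraph in which every vertex has an
allowed degree. Lu, Wang and Yu obtained a sharp sufficient condition for an
$\{r,\,r+1\}$-graph to have an $H$-factor, by means of Lov\'asz's
$(g,f)$-factor theorem. We give a short constructive proof which needs
nothing beyond Hall's theorem and Euler tours. The point is that the range of
allowed degrees may be taken to consist of an even number of integers.
Petersen's decomposition into paths and cycles then replaces the
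$(g,f)$-factor theorem.
\end{abstract}

\noindent\textbf{2020 AMS Classification:} 05C70

\section{Introduction}

Graphs are finite and simple unless stated otherwise. We write $d_G(v)$ for
the degree of a vertex~$v$ in a graph~$G$, and $\Delta(G)$ for the maximum
degree. In an oriented graph~$D$, the out-degree and in-degree of~$v$ are
$d_D^+(v)$ and $d_D^-(v)$. The symbol $[x,y]$ stands for the set of
integers~$i$ with $x\le i\le y$.

A {\em set function associated with~$G$} is a map~$H$ assigning to each
vertex~$v$ a set $H(v)\subseteq[0,\,d_G(v)]$. An {\em $H$-factor} is a
spanning subgraph~$F$ such that
\[
d_F(v)\in H(v)\qquad\hbox{for all }v\in V(G).
\]
A graph whose degrees all lie in $\{k,\,k+1\}$ is a
{\em $\{k,\,k+1\}$-graph}, and a spanning subgraph of this kind is a
{\em $\{k,\,k+1\}$-factor}.

Two classical results underlie this note. The first is the $2$-factor theorem
of Petersen~\cite{Pet1891}, which we state in its form for graphs of bounded
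degree. The second is the marriage theorem of Hall~\cite{Hall35}.

\begin{thm}[Petersen]\label{thm-Petersen}
Let $t\ge0$ be an integer. A graph of maximum degree at most~$2t$ is the
edge-disjoint union of $t$ spanning subgraphs of maximum degree at most~$2$.
\end{thm}

\begin{thm}[Hall]\label{thm-Hall}
A bipartite multigraph with parts $U$ and~$W$ has a matching covering~$U$ if
and only if every set $S\subseteq U$ has at least $|S|$ neighbors.
\end{thm}

A regular graph need not have regular factors of all smaller degrees.
Tutte~\cite{Tutte78} showed that it is enough to allow two consecutive
degrees, and Thomassen~\cite{Tho81} extended this as follows.

\begin{thm}[Thomassen]\label{thm-Thomassen}
An $\{r,\,r+1\}$-graph has a $\{k,\,k+1\}$-factor whenever $1\le k\le r-1$.
\end{thm}

For sets~$H(v)$ with arbitrary gaps, Shirazi and Verstra\"ete~\cite{SV08}
proved by the polynomial method that an $H$-factor exists if
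$|H(v)|>\lceil d_G(v)/2\rceil$ for all~$v$. Frank, Lau and
Szab\'o~\cite{FLS08} reproved this by an induction on the edges of an
oriented graph.

Lu, Wang and Yu~\cite{LWY13} showed that in an $\{r,\,r+1\}$-graph the
sets~$H(v)$ need only be dense in a common interval, however short. Put
\[
mH=\min_{v\in V(G)}\min H(v)
\qquad\hbox{and}\qquad
MH=\max_{v\in V(G)}\max H(v).
\]
Their main theorem, which contains Theorem~\ref{thm-Thomassen}, is the
following.

\begin{thm}[Lu-Wang-Yu]\label{thm-main}
Suppose that $H$ is a set function associated with an
$\{r,\,r+1\}$-graph~$G$, that $mH\ge1$ and $MH\le r$, and that
\begin{equation}\label{cond-large}
|H(v)|\ge\frac{MH-mH+3}{2}\qquad\hbox{for all }v\in V(G).
\end{equation}
Then $G$ has an $H$-factor.
\end{thm}

The only earlier proof known to us is the original one. It passes to an
$\{MH,\,MH+1\}$-factor, splits this factor into a fixed part and a flexible
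part, orients the flexible part, and applies the orientation theorem
of~\cite{FLS08}. Most of the work lies in the splitting (Lemma~3.1 in the
arXiv version of~\cite{LWY13}). That step uses Lov\'asz's $(g,f)$-factor
theorem~\cite{Lov70}, an extremal argument to eliminate odd components, and a
weighted count of edges.

The aim of this note is to prove Theorem~\ref{thm-main} without any of these
three ingredients. We keep the outline of~\cite{LWY13} and add two
observations. First, nothing is lost by shortening $[mH,\,MH]$ to an interval
of an even number~$2h$ of integers. The flexible part can then be any $h$ of
the subgraphs in Theorem~\ref{thm-Petersen}, and it is oriented by following
their paths and cycles. Second, the one parity obstacle to this is removed by
a matching that already occurs in the proof of Theorem~\ref{thm-Thomassen}.

The proof of Theorem~\ref{thm-main} is in Section~\ref{sec-main}. The two
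known facts it uses are proved in Section~\ref{sec-Hall}, so that only Hall's
theorem and the existence of Euler tours are taken for granted.

\section{Two consequences of Hall's theorem}\label{sec-Hall}

We first recall the standard proof of Petersen's theorem.

\begin{proof}[Proof of Theorem~\ref{thm-Petersen}]
Join the vertices of odd degree in pairs by new edges, and add loops until
every degree is~$2t$. Orient each component along an Euler tour. Split every
vertex in two, one copy keeping the outgoing arcs and the other the incoming
arcs. The result is a $t$-regular bipartite multigraph, which decomposes into
$t$ perfect matchings by repeated use of Theorem~\ref{thm-Hall}. The original
edges in each matching form a subgraph of maximum degree at most~$2$.
\end{proof}

The next lemma is Thomassen's argument~\cite{Tho81} for
Theorem~\ref{thm-Thomassen}, except that we retain the last matching.

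\begin{lem}\label{lem-matching}
Let $0\le M\le r$. Every $\{r,\,r+1\}$-graph has an
$\{M,\,M+1\}$-factor~$F$ containing a matching~$N$ such that
$\Delta(F-N)\le M$.
\end{lem}

\begin{proof}
We use induction on $r-M$. As long as some edge joins two vertices of
degree~$r+1$, delete it. This leaves an $\{r,\,r+1\}$-factor~$F$ in which the
set~$U$ of vertices of degree~$r+1$ spans no edge. A set $S\subseteq U$ sends
$(r+1)|S|$ edges to its neighbors, each of which receives at most~$r$ of
them. So $S$ has at least $|S|$ neighbors. By Theorem~\ref{thm-Hall}, some
matching~$N$ between $U$ and $V(F)\setminus U$ covers~$U$. Every degree in
$F-N$ is $r-1$ or~$r$. If $r=M$, we are done. Otherwise, apply the induction
hypothesis to~$F-N$.
\end{proof}

\section{The construction of $H$-factors in $\{r,\,r+1\}$-graphs}
\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $m=mH$ and $M=MH$, and set
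\[
h=\Bigl\lfloor\frac{M-m+1}{2}\Bigr\rfloor,
\qquad
a=M+1-2h\in\{m,\,m+1\}.
\]
By~\eqref{cond-large}, the number of integers of $[m,M]$ missing from~$H(v)$
is at most $(M-m+1)/2-1$, hence at most $h-1$. The subinterval $[a,M]$
consists of $2h$ integers, so
\begin{equation}\label{ineq-window}
\bigl|H(v)\cap[a,M]\bigr|\ge h+1\qquad\hbox{for all }v.
\end{equation}

Take $F$ and~$N$ from Lemma~\ref{lem-matching}. Then
\[
\Delta(F)\le a+2h\qquad\hbox{and}\qquad\Delta(F-N)\le(a-1)+2h.
\]
Apply Theorem~\ref{thm-Petersen} to~$F$ if $a$ is even, and to~$F-N$ if $a$
is odd. In both cases we obtain $\lfloor a/2\rfloor+h$ subgraphs of maximum
degree at most~$2$. Choose $h$ of them, make their components into directed
paths and directed cycles, and let $D$ be their union. The graph $A=F-E(D)$
consists of the other $\lfloor a/2\rfloor$ subgraphs, together with~$N$ if
$a$ is odd. Thus
\[
d_D^-(v)\le h\qquad\hbox{and}\qquad d_A(v)\le a\qquad\hbox{for all }v.
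\]
The interval $I(v)=[d_A(v),\,d_F(v)]$ therefore contains $[a,M]$. It has
$d_D^+(v)+d_D^-(v)+1$ elements, so~\eqref{ineq-window} gives
\begin{equation}\label{ineq-out}
|I(v)\setminus H(v)|\le d_D^+(v)+d_D^-(v)+1-(h+1)\le d_D^+(v).
\end{equation}

We finish with the induction of Frank, Lau and Szab\'o~\cite{FLS08}, written
as a greedy procedure. Start from~$A$. While some vertex~$v$ has its current
degree outside~$H(v)$, select such a vertex and add an unused edge of~$D$
directed out of~$v$.

Such an edge is always available. Indeed, each time $v$ is selected, its
degree is a new element of $I(v)\setminus H(v)$, because it has increased
since the previous selection. So at the $j$th selection of~$v$ we have
$j\le d_D^+(v)$ by~\eqref{ineq-out}, while only $j-1$ edges directed out
of~$v$ have been used. Since $D$ is finite, the procedure stops, and the
graph at which it stops is an $H$-factor of~$G$.
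\end{proof}

The proof remains valid when $mH=0$, and when $G$ has parallel edges but no
loops. It also finds the factor in polynomial time, using only bipartite
matchings, Euler tours and the greedy procedure.

As Lu, Wang and Yu~\cite{LWY13} showed, the constant~$3$
in~\eqref{cond-large} cannot be lowered to~$2$. We close with a version of
their example; see also~\cite{LW11}. Let $m\le M$ be positive odd integers,
and let $H(v)=\{m,\,m+2,\,\ldots,\,M\}$ for all~$v$, so that
\[
|H(v)|=\frac{M-m+2}{2}.
\]
For an even integer $r>2M$, take $r/2$ disjoint copies of~$K_{r+1}$ minus an
edge, and join a new vertex~$u$ to the $r$ vertices of degree~$r-1$. This
graph is $r$-regular. In an $H$-factor all degrees would be odd. Each copy
has odd order, so it would send an odd number of edges to~$u$, that is,
exactly one. Then $u$ would have degree $r/2>M$, which is not allowed.

\end{document}
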